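\documentclass[11pt]{amsart}
\usepackage{fullpage}
\usepackage{amsmath,amssymb}
\usepackage[linktocpage]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}

\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ii}{\sqrt{-1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A Short Proof Of Dai's Theorem On Symplectic Curvature Flow And Pluriclosed Flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dai found a flow of almost Hermitian structures which contains both the symplectic curvature flow and the pluriclosed flow of Streets and Tian. We give a short, self-contained proof of his main theorem. The main tool is Bochner's formula for a coordinate function. In a real chart it yields parabolicity, and in a holomorphic chart it yields the preservation of integrability.
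\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Streets and Tian extended K\"ahler--Ricci flow to two classes of non-K\"ahler manifolds. Their symplectic curvature flow \cite{STsymp} evolves almost K\"ahler structures by
\begin{equation}\label{symp}
\partial_t g=-2\Ric+\tfrac12B^1-B^2,\qquad \partial_tJ=\Delta J+\mathcal N+\mathcal R.
\end{equation}
Their pluriclosed flow \cite{STpluri} fixes a complex structure and evolves Hermitian forms with $\partial\bar\partial\omega=0$ by
\begin{equation}\label{pcf}
\partial_t\omega=2\big(\partial\partial^*\omega+\bar\partial\bar\partial^*\omega+\ii\,\partial\bar\partial\log\det(g_{p\bar q})\big).
\end{equation}
They showed in \cite{STreg,STgk} that pulling back by the flow of the Lee vector field turns \eqref{pcf} into
\begin{equation}\label{pluri}
\partial_t g=-2\Ric+\tfrac12\mathcal B,\qquad \partial_tJ=\Delta J+\mathcal R+\mathcal Q.
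\end{equation}
(The factor $2$ in \eqref{pcf} only chooses the unit of time that matches \eqref{pluri}.) Dai \cite{Dai} combined the two flows into the system
\begin{equation}\label{flow}
\partial_t g=-2\Ric+Q_1,\qquad \partial_tJ=\Delta J+\mathcal N+\mathcal R+Q_2.
\end{equation}
Here $\mathcal R=\Ric\,J-J\,\Ric$. The remaining tensors are quadratic in $DJ$ and are listed in Section \ref{calc}. We reprove the main theorem of \cite{Dai}.

\begin{thm}[Dai]\label{main}
Let $(M,g_0,J_0)$ be a compact almost Hermitian manifold.
\begin{enumerate}
\item[(i)] For some $\epsilon>0$, exactly one family $(g(t),J(t))$, $t\in[0,\epsilon)$, of almost Hermitian structures solves \eqref{flow} with initial value $(g_0,J_0)$.
\end{enumerate}
The following hold for as long as the solution exists.
\begin{enumerate}
\item[(ii)] If $J_0$ is integrable, so is $J(t)$.
\item[(iii)] If $(g_0,J_0)$ is almost K\"ahler, the solution stays almost K\"ahler and is the symplectic curvature flow \eqref{symp}.
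\item[(iv)] If $(g_0,J_0)$ is pluriclosed, the solution stays pluriclosed, solves \eqref{pluri}, and is the pull-back of the pluriclosed flow \eqref{pcf} by the flow of the Lee vector field.
\item[(v)] If $(g_0,J_0)$ is K\"ahler, then $J(t)=J_0$ and $g(t)$ is the K\"ahler--Ricci flow.
\end{enumerate}
\end{thm}

Dai's proof computes the symbol term by term. It extends the system to incompatible pairs $(g,J)$, adds a correction term, and recovers compatibility by the maximum principle. For (ii) it repeats this procedure, after a long computation of the Lie derivative of $J$ along the Lee vector field. For (iii) and (iv) it quotes the existence theorems of Streets and Tian.

Related flows were later studied in \cite{Dai2,KT}. The closest recent result is due to Fadel, Fowdar, Loubeau, Moreno and S\'a Earp \cite[Theorem 4.2]{FFLMS}. They prove short time existence and uniqueness for Ricci-harmonic flows of $H$-structures with lower order terms, a class which includes \eqref{flow}. They do so by computing the symbols of the Ricci, torsion and gauge terms and finding that the sum is scalar. Their theorem does not address (ii)--(v).

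Our proof runs as follows. Up to first order terms, \eqref{flow} is the heat equation of a single operator $\square=\Delta-\Ric$, acting on both $g$ and $J$. This operator has a product rule, and Bochner's formula says that $\square\,df=d\Delta f$. Taking $f$ to be a coordinate function gives the principal part of the gauge-fixed operator on all tensors at once, so no symbol is computed. Since this principal part is scalar, a linear projection lets us solve the equation among compatible pairs, and there is no compatibility to recover. Taking $f$ to be holomorphic gives the Lie derivative of $J$ in a few lines. It also shows that the Lee gauge is a DeTurck gauge, so (ii) follows from the same existence lemma as (i). Finally, one formula for $\partial_t\omega$ gives (iii)--(v), without the existence theorems of Streets and Tian.

Several ingredients are borrowed. The gauge argument is DeTurck's \cite{DT,CK}. For the metric alone, Lemma \ref{coord} is the classical formula for $\Ric$ in harmonic coordinates \cite{DK}, which is derived from Bochner's formula in \cite{Pe}. Writing a variation of a structure as the action of an endomorphism follows \cite{FLMS}. The plan of freezing $J$ in the Lee gauge is Dai's, and the identities of Section \ref{calc} appear in some form in \cite{Dai,STgk}; we prove them all. Section \ref{pf2} uses curvature identities of a well-known kind \cite{Ga,IP,STsymp} and standard energy estimates.

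Section \ref{pre} contains the general tools and Section \ref{calc} the calculations specific to \eqref{flow}. Parts (i) and (ii) are proved in Section \ref{pf1}, and parts (iii)--(v) in Section \ref{pf2}. The derivative estimates and the blow-up criterion in \cite{Dai} are separate theorems, which we do not discuss.

\section{Preliminaries}\label{pre}

\noindent\textbf{Convention:}
\begin{enumerate}
\item[(i)] $M$ is compact without boundary. All objects are smooth, including at $t=0$. Tensors are extended complex linearly when needed.
\item[(ii)] $D$ is the Levi-Civita connection, $R(X,Y)=[D_X,D_Y]-D_{[X,Y]}$, and $\Delta=\tr D^2$.
\item[(iii)] An endomorphism $T$ is also the bilinear form $T(X,Y)=\ip{TX}{Y}$. Thus $(TJ)(X,Y)=T(JX,Y)$, and $J$ corresponds to $\omega$.
\item[(iv)] $T^\pm=\frac12\big(T\pm T(J\cdot,J\cdot)\big)$. The $(1,1)$ part $T^+$ commutes with $J$, and $T^-$ anticommutes with $J$.
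\item[(v)] Repeated indices $i,j$ are summed over an orthonormal frame $\{e_i\}$. In such a sum we may replace $e_i$ by $Je_i$. The indices $k,l,m$ refer to a real chart, and $p,q$ to a holomorphic chart.
\end{enumerate}

Let $(g,J)$ be almost Hermitian, and put $A_X=D_XJ$ and $A_i=A_{e_i}$. Each $A_X$ is skew and anticommutes with $J$, and
\begin{equation}\label{domega}
d\omega(X,Y,Z)=\ip{A_XY}{Z}+\ip{A_YZ}{X}+\ip{A_ZX}{Y}.
\end{equation}
The Lee vector field is $\theta=-JA_ie_i$. We write $H=d^c\omega=-d\omega(J\cdot,J\cdot,J\cdot)$. If $J$ is integrable, then $dH=2\ii\,\partial\bar\partial\omega$. The next fact is classical \cite{Ga}.

\begin{lem}\label{type}
If $d\omega=0$, then $A_{JX}=-JA_X$. If $J$ is integrable, then $A_{JX}=JA_X$.
\end{lem}

\begin{proof}
Each $A_X$ exchanges $T^{1,0}$ and $T^{0,1}$, so $\ip{A_XY}{Z}=0$ when $Y,Z$ have opposite types. Now let $X,Y,Z$ have type $(1,0)$. The first conclusion amounts to $\ip{A_{\bar X}Y}{Z}=0$, and by \eqref{domega} this quantity is $d\omega(\bar X,Y,Z)$. The second amounts to $\ip{A_XY}{Z}=0$. For holomorphic coordinate fields, $A_XY=(\ii-J)D_XY$ is symmetric in $X,Y$. A tensor which is symmetric in $X,Y$ and skew in $Y,Z$ is zero.
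\end{proof}

An endomorphism $E$ acts on tensors by $E\cdot T=\frac{d}{ds}\big|_{s=0}(e^{sE})^*T$. This is a derivation which commutes with contractions. For a $1$-form $\alpha$, and for $g$ and $J$, it is given by
\[
E\cdot\alpha=\alpha\circ E,\qquad E\cdot g=E+E^{T},\qquad E\cdot J=JE-EJ.
\]
For a vector field $W$, define
\[
\square T=\Delta T-\Ric\cdot T,\qquad \square_WT=\square T+L_WT.
\]
Then $\square g=-2\Ric$ and $\square J=\Delta J+\mathcal R$. The operator $\square_W$ commutes with contractions and satisfies
\begin{align}
\square_W(S\otimes T)&=\square_WS\otimes T+S\otimes\square_WT+2D_iS\otimes D_iT,\label{leib}\\
\square_W\,df&=d(\Delta f+Wf).\label{boch}
\end{align}
The second identity combines Bochner's formula $\Delta\,df=d\Delta f+df\circ\Ric$ with $L_Wdf=d(Wf)$.

\begin{lem}\label{coord}
Suppose that, in a chart, $\Delta x^m+Wx^m=w^m(x,g)$ involves no derivatives of $g$. Then for tensors $T$ of any type,
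\[
\square_WT=g^{kl}\partial_k\partial_lT+b(x,g,\partial g,T,\partial T)
\]
componentwise, with $b$ smooth.
\end{lem}

\begin{proof}
On functions, $\square_W=g^{kl}\partial_k\partial_l+w^m\partial_m$. By \eqref{boch}, $\square_Wdx^m=dw^m$ depends only on $(x,g,\partial g)$. So do $Ddx^m$ and $D\partial_l$. Applying \eqref{leib} to the constants $dx^m(\partial_l)$, we see that $\square_W\partial_l$ does too. Now expand $T$ in the coordinate frame and apply \eqref{leib}.
\end{proof}

We use the standard existence theorem for quasilinear parabolic systems \cite[Chapter 15]{Ta}. It concerns an equation for sections of a vector bundle over $M$ which locally reads
\begin{equation}\label{par}
\partial_tv=a^{kl}(x,v)\,\partial_k\partial_lv+b(x,v,\partial v),
\end{equation}
where the $a^{kl}$ are scalars forming a positive definite matrix, and $a,b$ are smooth near the initial data. The theorem says that \eqref{par} has a unique smooth solution for a short time. It extends at once to sections satisfying a pointwise constraint.

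\begin{lem}\label{exist}
Let $\mathcal Z$ be an embedded fibre subbundle of a vector bundle $\mathcal V\to M$. Let $F$ be an operator on sections of $\mathcal Z$ which, in linear trivializations of $\mathcal V$, has the form of the right side of \eqref{par}. Suppose that $F(u)$ is always tangent to the fibres of $\mathcal Z$ at $u$. Then for each section $u_0$ of $\mathcal Z$, the problem $\partial_tu=F(u)$, $u(0)=u_0$, has a unique short time solution in $\mathcal Z$.
\end{lem}

\begin{proof}
Let $\mathcal V_0\subset\mathcal V$ be the bundle of tangent spaces to the fibres of $\mathcal Z$ along $u_0$, and choose a linear projection $\pi:\mathcal V\to\mathcal V_0$. By the inverse function theorem, $v=\pi(u-u_0)$ is a diffeomorphism from a neighbourhood of $u_0$ in $\mathcal Z$ onto a neighbourhood of the zero section of $\mathcal V_0$. On this neighbourhood $\pi$ is injective on the tangent spaces to the fibres, which contain both $\partial_tu$ and $F(u)$. So the equation is equivalent to $\partial_tv=\pi F(u)$. As $\pi$ is linear and the $a^{kl}$ are scalars, $\pi(a^{kl}\partial_k\partial_lu)$ equals $a^{kl}\partial_k\partial_lv$ up to first order terms. Hence the equation for $v$ has the form \eqref{par}.
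\end{proof}

\section{Main Calculations}\label{calc}

We begin with the tensors of \cite{Dai}.

\begin{df}
For an almost Hermitian structure $(g,J)$, set
\begin{align*}
B^1(X,Y)&=\ip{A_Xe_i}{A_Ye_i},& \bar B^1(X,Y)&=\ip{A_Xe_i}{A_YJe_i},\\
B^2(X,Y)&=\ip{A_iX}{A_iY},& \bar B^2(X,Y)&=\ip{A_iX}{A_{Je_i}Y},\\
B^3(X,Y)&=\ip{A_{A_iX}e_i}{Y},& B^4(X,Y)&=\ip{A_Xe_i}{A_iY},
\end{align*}
and
\begin{gather*}
Q_1=-\tfrac12(B^1)^+-(B^3)^-+4(B^4)^{+,\mathrm{sym}}-(\bar B^1J)^+-\bar B^2J,\qquad Q_2=(B^3)^-J,\\
\mathcal N=B^2J,\qquad \mathcal Q=B^2J+B^3J,\qquad \mathcal B(X,Y)=H(X,e_i,e_j)H(Y,e_i,e_j).
\end{gather*}
\end{df}

The tensors $B^1$, $B^2=-A_iA_i$ and $B^3(X,Y)=-\ip{A_iX}{e_j}\ip{A_jY}{e_i}$ are symmetric. Replacing $e_i$ by $Je_i$ shows that $\bar B^1$ and $\bar B^2$ are skew. Both $B^2$ and $\bar B^2$ commute with $J$. It follows that $Q_1$ is symmetric and that $Q_2=-Q_1^-J$. Expanding by \eqref{domega}, we also have
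\begin{equation}\label{contr}
\begin{split}
d\omega(Y,e_i,A_Xe_i)&=(B^1-2B^4)(X,Y),\\
d\omega(Y,e_i,A_iX)&=B^4(Y,X)-(B^2+B^3)(X,Y).
\end{split}
\end{equation}

From now on $u=(g,J)$, and $\mathcal Z\subset S^2T^*M\oplus\mathrm{End}(TM)$ is the bundle of almost Hermitian pairs. Its fibres are orbits $GL(2n,\mathbb R)/U(n)$, where $2n=\dim M$. The flow \eqref{flow} reads
\[
\partial_tu=F(u):=\square u+(Q_1,\ \mathcal N+Q_2).
\]

\begin{lem}\label{tan}
For every vector field $W$, the pair $F(u)+L_Wu$ is tangent to the fibres of $\mathcal Z$.
\end{lem}

\begin{proof}
Pull-backs of almost Hermitian structures are almost Hermitian, so $L_Wu$ and every $E\cdot u$ are tangent. We have $\frac12Q_1\cdot u=(Q_1,-Q_1^-J)=(Q_1,Q_2)$. Applying $\Delta$ to $J^2=-1$ gives $(\Delta J)^+=-\mathcal N$. Hence the skew endomorphism $K=\Delta J+\mathcal N$ anticommutes with $J$, and $\frac12(KJ)\cdot u=(0,K)$. Therefore $F(u)=(-\Ric+\frac12Q_1+\frac12KJ)\cdot u$.
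\end{proof}

\begin{lem}\label{special}
\textup{(a)} If $d\omega=0$, then $\bar B^1=-B^1J$, $Q_1=\frac12B^1-B^2$ and $Q_2=0$.

\textup{(b)} If $J$ is integrable, then $\bar B^1=B^1J$, $B^3=(B^3)^-$, $B^4=0$, and
\[
Q_1=\tfrac12B^1+B^2-B^3=\tfrac12\mathcal B,\qquad \mathcal N+Q_2=\mathcal Q.
\]
\end{lem}

\begin{proof}
By Lemma \ref{type}, $A_{JX}=\varepsilon JA_X$, with $\varepsilon=-1$ in (a) and $\varepsilon=1$ in (b). Inserting this in the definitions gives
\[
B^1=(B^1)^+,\qquad \bar B^1J=-\varepsilon B^1,\qquad \bar B^2J=-\varepsilon B^2,\qquad B^3J=-\varepsilon JB^3.
\]
In (a), \eqref{contr} gives $B^4=\frac12B^1$. In (b), replacing $e_i$ by $Je_i$ gives $B^4=-B^4$. This proves every claim except the one about $\mathcal B$. For that one, \eqref{domega} and \eqref{contr} give
\[
d\omega(X,e_i,e_j)\,d\omega(Y,e_i,e_j)=d\omega(Y,e_i,A_Xe_i)-2d\omega(Y,e_i,A_iX)=(B^1+2B^2+2B^3)(X,Y).
\]
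Evaluating at $(JX,JY)$, we get $\mathcal B=B^1+2B^2-2B^3$.
\end{proof}

\begin{lem}\label{lee}
Let $J$ be integrable. Then $\Delta f=\theta f$ for every local holomorphic function $f$, and
\[
\square J+\mathcal Q=L_\theta J.
\]
\end{lem}

\begin{proof}
Let $\alpha=df$, and let $S=D\alpha$, which is symmetric. Differentiating $\alpha\circ J=\ii\,\alpha$ gives
\begin{equation}\label{hess}
S(X,JY)=\ii\,S(X,Y)-\alpha(A_XY).
\end{equation}
The trace of \eqref{hess} is $\ii\,\Delta f=\alpha(A_ie_i)=\alpha(J\theta)=\ii\,\theta f$, which is the first claim. By \eqref{boch} it follows that $\square_{-\theta}\,\alpha=0$. Applying $\square_{-\theta}$ to $\alpha\circ J=\ii\,\alpha$ and using \eqref{leib}, we obtain
\[
\alpha\big((\square_{-\theta}J)Y\big)+2S(e_i,A_iY)=0.
\]
Using \eqref{hess} in each argument, together with $A_{JX}=JA_X$, gives
\[
S(X,Z)+S(JX,JZ)=-\alpha(JA_XZ+JA_ZX).
\]
Since $S(e_i,A_iY)=S(Je_i,JA_iY)$, we conclude that
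\[
2S(e_i,A_iY)=-\alpha(JA_iA_iY+JA_{A_iY}e_i)=\alpha(JB^2Y-JB^3Y)=\alpha(\mathcal QY).
\]
So the real endomorphism $\square_{-\theta}J+\mathcal Q$ is annihilated by the differentials of all holomorphic coordinates, and it must vanish.
\end{proof}

\section{Proof of Theorem \ref{main} (i) and (ii)}\label{pf1}

The operator $F$ commutes with pull-backs. So if $\varphi_t$ is the flow of a time-dependent vector field $-W$, with $\varphi_0=\mathrm{id}$, and if $u=\varphi_t^*\tilde u$, then
\begin{equation}\label{gauge}
\partial_tu=F(u)\quad\Longleftrightarrow\quad\partial_t\tilde u=F(\tilde u)+L_W\tilde u.
\end{equation}

\begin{proof}[Proof of \textup{(i)}]
Let $\bar\Gamma$ be the Christoffel symbols of $g_0$, and let $W^m=g^{kl}(\Gamma^m_{kl}-\bar\Gamma^m_{kl})$ be DeTurck's vector field. Then $\Delta x^m+Wx^m=-g^{kl}\bar\Gamma^m_{kl}$. By Lemma \ref{coord}, the operator
\[
F(u)+L_Wu=\square_Wu+(Q_1,\ \mathcal N+Q_2)
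\]
has the form \eqref{par} with $a^{kl}=g^{kl}$. By Lemmas \ref{tan} and \ref{exist}, the right-hand equation in \eqref{gauge} has a unique short time solution $\tilde u$ in $\mathcal Z$ starting at $(g_0,J_0)$. Then $\varphi_t^*\tilde u$ solves \eqref{flow}.

Uniqueness follows as for Ricci flow \cite[Chapter 3]{CK}. Given any solution $u$, solve the harmonic map heat flow $\partial_t\varphi=\Delta_{g(t),g_0}\varphi$ with $\varphi_0=\mathrm{id}$. For a short time a solution exists and consists of diffeomorphisms. Put $\hat u=(\varphi_t^{-1})^*u$. Then
\[
\partial_t\varphi=(\Delta_{\hat g,g_0}\mathrm{id})\circ\varphi=-W(\hat g)\circ\varphi,
\]
so $\hat u=\tilde u$ by \eqref{gauge}. Thus $\varphi_t$ is the flow of $-W(\tilde g)$, and $u$ is the solution found above for a short time. The times at which two solutions agree form a closed set, and the argument can be restarted at any of them. So two solutions agree wherever both are defined.
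\end{proof}

\begin{proof}[Proof of \textup{(ii)}]
Let $\mathcal Z_0\subset\mathcal Z$ be the bundle of pairs with $J=J_0$. On its sections consider the equation
\begin{equation}\label{leeflow}
\partial_t\tilde u=F(\tilde u)-L_\theta\tilde u.
\end{equation}
The right side is tangent to $\mathcal Z$. Its $J$-component is $\square J+\mathcal Q-L_\theta J=0$, by Lemmas \ref{special} and \ref{lee}. It is therefore a pair $(h,0)$ with $h=h^+$ symmetric, and so it is tangent to $\mathcal Z_0$. For the real and imaginary parts $x^m$ of holomorphic coordinates, Lemma \ref{lee} gives $\Delta x^m-\theta x^m=0$. Hence Lemma \ref{coord} applies with $W=-\theta$, and Lemma \ref{exist} gives a solution of \eqref{leeflow} in $\mathcal Z_0$.

By \eqref{gauge} and (i), $J(t)=\varphi_t^*J_0$ for small $t$, and this is integrable. Integrability is equivalent to the vanishing of the Nijenhuis tensor \cite{NN}, which is a closed condition. Restarting the argument extends the conclusion to all $t$.
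\end{proof}

\section{Proof of Theorem \ref{main} (iii), (iv) and (v)}\label{pf2}

By Lemma \ref{special}, the system \eqref{flow} is \eqref{symp} on almost K\"ahler structures and \eqref{pluri} on Hermitian structures. One could now finish as Dai does, by combining uniqueness with the solutions of \eqref{symp} and \eqref{pluri} constructed in \cite{STsymp} and \cite{STpluri,STreg,STgk}. This section replaces those citations by a direct argument.

The connection $\nabla_X=D_X-\frac12JA_X$ preserves $g$ and $J$. So $P=\tr(JR^\nabla)$ is a closed $2$-form, by the Bianchi identity.

\begin{lem}\label{omega}
Under \eqref{flow},
\[
\partial_t\omega=-(dd^*+d^*d)\omega-P+\kappa,\qquad\text{where }\ \kappa=\tfrac12\bar B^1+(Q_1^++B^2)J.
\]
\end{lem}

\begin{proof}
Since $\omega=g(J\cdot,\cdot)$ and $Dg=0$, we have
\[
\partial_t\omega=\square\omega+Q_1J+\mathcal N+Q_2=\square\omega+(Q_1^++B^2)J.
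\]
The Weitzenb\"ock formula for $2$-forms \cite[Chapter 1]{Be} states that
\[
-(dd^*+d^*d)\omega=\square\omega+\omega(R(\cdot,\cdot)e_i,e_i)=\square\omega+\tr(JR).
\]
Finally, $R^\nabla(X,Y)=R(X,Y)-\frac12J[R(X,Y),J]-\frac14[A_X,A_Y]$ and $\bar B^1(X,Y)=-\tr(JA_XA_Y)$. Hence $P=\tr(JR)+\frac12\bar B^1$.
\end{proof}

\begin{proof}[Proof of \textup{(iii)}]
Put $\psi=d\omega$. In a unitary frame, $\kappa$ is a fixed quadratic function of $A$, and $\psi$ is the fixed linear function \eqref{domega}. The proof of Lemma \ref{special}(a) is pointwise linear algebra, and it shows that the quadratic function vanishes on the kernel of the linear one. Splitting $A$ along this kernel and its orthogonal complement gives $|\kappa|\le C|A||\psi|$.

By Lemma \ref{omega}, $\partial_t\psi=-dd^*\psi+d\kappa$. On a compact time interval $A$ and $\partial_tg$ are bounded, so in the $L^2$ norm of $g(t)$,
\[
\tfrac{d}{dt}\|\psi\|^2\le-2\|d^*\psi\|^2+2\|\kappa\|\,\|d^*\psi\|+C\|\psi\|^2\le C'\|\psi\|^2.
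\]
Thus $\psi$ stays zero, and the solution satisfies \eqref{symp}. Conversely, every almost K\"ahler solution of \eqref{symp} solves \eqref{flow}, so by (i) the two flows coincide.
\end{proof}

For a form $\eta$, write $\Lambda\eta=\frac12\eta(e_i,Je_i,\dots)$.

\begin{lem}\label{herm}
For a fixed integrable $J$, equation \eqref{leeflow} is equivalent to
\begin{equation}\label{hflow}
\partial_t\omega=2\big(\partial\partial^*\omega+\bar\partial\bar\partial^*\omega+\ii\,\partial\bar\partial\log\det(g_{p\bar q})\big)+\Lambda dH.
\end{equation}
\end{lem}

\begin{proof}
Let $\dot\omega$ be the variation of $\omega$ prescribed by \eqref{leeflow}; it has type $(1,1)$. Again put $\psi=d\omega$. By \eqref{domega}, $\Lambda\psi=\ip{\theta}{\cdot}$. Also $d^*\omega=-\ip{A_ie_i}{\cdot}=-\ip{J\theta}{\cdot}$. Hence
\begin{equation}\label{traces}
d^*\omega=(\Lambda\psi)\circ J=-\Lambda H=-\iota_\theta\omega.
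\end{equation}
In particular $L_\theta\omega=\iota_\theta\psi-dd^*\omega$. Setting $\sigma=-d^*\psi-\iota_\theta\psi$, we get from Lemmas \ref{omega} and \ref{special}(b) that
\[
\dot\omega=\sigma+\kappa-P,\qquad\kappa=(B^1+2B^2)J.
\]

We compare this with the expansion of $dH$ in terms of $D$, which gives
\[
\Lambda dH(X,Y)=(D_iH)(Je_i,X,Y)+d\Lambda H(X,Y)-\tfrac12H(e_i,A_Xe_i,Y)+\tfrac12H(e_i,A_Ye_i,X).
\]
By \eqref{contr}, $H(e_i,A_Xe_i,Y)=\psi(JY,e_i,A_Xe_i)=-B^1(JX,Y)$. So the last two terms add up to $B^1(JX,Y)$. For the first term, differentiate $H(JZ,X,Y)=\psi(Z,JX,JY)$, take the trace with $Z$, and use $A_ie_i=J\theta$ and \eqref{contr}:
\begin{align*}
(D_iH)(Je_i,X,Y)&=\sigma(JX,JY)+\psi(JY,e_i,A_iX)-\psi(JX,e_i,A_iY)\\
&=\sigma(JX,JY)+2B^2(JX,Y).
\end{align*}
Thus $\Lambda dH=\sigma(J\cdot,J\cdot)+\kappa-dd^*\omega$. Taking $(1,1)$ parts, we find
\[
\dot\omega=\Lambda dH+(dd^*\omega-P)^+.
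\]

It remains to identify $P$. The Chern connection is $\ip{\nabla^C_XY}{Z}=\ip{D_XY}{Z}-\frac12\psi(JX,Y,Z)$ \cite{Ga}, and its curvature satisfies $\tr(JR^C)=-2\ii\,\partial\bar\partial\log\det(g_{p\bar q})$. By \eqref{traces}, $\tr\big(J(\nabla^C_X-\nabla_X)\big)=\Lambda\psi(JX)=d^*\omega(X)$. Both connections preserve $J$, so $\tr(JR^C)=P+dd^*\omega$. Since $(dd^*\omega)^+=\partial\partial^*\omega+\bar\partial\bar\partial^*\omega$, this proves \eqref{hflow}.
\end{proof}

\begin{proof}[Proof of \textup{(iv)}]
By (ii), $J(t)$ is integrable, so the solution $u$ satisfies \eqref{pluri}. Pull $u$ back by the flow of $-\theta(u)$. The result $\tilde u$ solves \eqref{leeflow}. Its complex structure is constant by Lemma \ref{lee}, so it solves \eqref{hflow}. Moreover $u=\varphi_t^*\tilde u$, where $\varphi_t$ is the flow of $\theta(\tilde u)$.

Let $\phi=dH$ be computed from $\tilde u$. It is a closed $(2,2)$-form, and \eqref{hflow} gives $\partial_t\phi=2\ii\,\partial\bar\partial\Lambda\phi$. In a holomorphic chart $\Lambda=-\ii\,g^{p\bar q}\iota_{\bar q}\iota_p$, where $\iota_p$ and $\iota_{\bar q}$ are the contractions with $\partial_p$ and $\partial_{\bar q}$. Cartan's formula gives $\partial\iota_p\phi=\partial_p\phi$ and $\bar\partial\iota_p\phi=0$, and then $\partial\bar\partial\iota_{\bar q}\iota_p\phi=\partial_p\partial_{\bar q}\phi$. So $\partial_t\phi$ equals $2g^{p\bar q}\partial_p\partial_{\bar q}\phi$ plus terms linear in $\phi$ and its first derivatives. On a compact time interval it follows that $|\partial_t\phi-\Delta\phi|\le C(|\phi|+|D\phi|)$, and therefore
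\[
\tfrac{d}{dt}\|\phi\|^2\le-2\|D\phi\|^2+C\|\phi\|\big(\|\phi\|+\|D\phi\|\big)\le C'\|\phi\|^2.
\]
Thus $\phi$ stays zero, and \eqref{hflow} reduces to \eqref{pcf}. Conversely, every pluriclosed solution of \eqref{pcf} solves \eqref{hflow}. By \eqref{gauge} and (i), it pulls back to $u$.
\end{proof}

\begin{proof}[Proof of \textup{(v)}]
By (ii) and (iii) the solution stays K\"ahler, so $A=0$ by Lemma \ref{type}. Then $Q_1=0$ and $\theta=0$. Hence $\partial_tg=-2\Ric$, and $\partial_tJ=L_\theta J=0$ by Lemma \ref{lee}.
\end{proof}

\end{document}
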